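\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\aff}{aff}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\algo}[1]{\begin{center}\fbox{\parbox{0.88\linewidth}{#1}}\end{center}}

\title{\bf Unlocking Chains and Trees in 4D\\ with Planar Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cocan and O'Rourke showed that no simple polygonal chain or tree is
locked in any dimension $d\ge4$. We give a short, elementary proof.
A few links are placed in planes that the rest of the linkage avoids,
and are then moved within those planes. No topology or general motion
planning is needed. The proof recovers the bounds of $O(n)$ moves and
$O(n^2)$ time for open chains and trees. It gives the same bounds for
closed chains, in place of $O(n^6)$ moves and $O(n^6\log n)$ time.
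\end{abstract}

\section{Introduction}

\subsection{Summary}

A \emph{linkage} consists of $n$ segments of fixed positive lengths in
$\R^d$, its \emph{links}, connected at their endpoints, its
\emph{joints}. It is an \emph{open chain}, a \emph{closed chain}, or a
\emph{tree} if its graph is a path, a cycle, or a tree. It is
\emph{simple} if two links never meet except at a common joint. All
motions must preserve lengths and simplicity. The aim is to
\emph{straighten} an open chain into a segment, and to
\emph{convexify} a closed chain into a planar convex polygon. A tree is
straightened when all its links lie along one ray, pointing away from
a root. This forces overlaps, so, as in~\cite{CO}, two straightened
branches at the same joint may be brought together and treated from
then on as one link. A linkage that cannot reach its goal is
\emph{locked}.

Following~\cite{3D,CO}, we measure a motion in \emph{moves}. In one
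move a bounded number of links turn, each monotonically about an axis
of fixed direction through one of its joints. (A rotation of $\R^d$
here acts in a plane, and its axis is the orthogonal complement.)
A joint with two links is \emph{straight} if its angle is $\pi$.
\emph{Freezing} it merges its two links into one. Running times refer
to a real RAM with square roots.

Fix any dimension $d\ge4$. We prove three theorems.

\begin{theorem}\label{thm:open}
A simple open chain in $\R^d$ can be straightened in fewer than $3n$
moves, computable in $O(n^2)$ time and $O(n)$ space.
\end{theorem}

\begin{theorem}\label{thm:tree}
A simple tree in $\R^d$ can be straightened in fewer than $3n$ moves,
computable in $O(n^2)$ time and $O(n)$ space.
\end{theorem}

\begin{theorem}\label{thm:closed}
A simple closed chain in $\R^d$ can be convexified in $O(n)$ moves,
computable in $O(n^2)$ time and $O(n)$ space.
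\end{theorem}

Together these contain the four main theorems of Cocan and
O'Rourke~\cite{CO}. They suggested that their closed-chain algorithm
could be improved, and to our knowledge Theorem~\ref{thm:closed} is the
first linear bound on the number of moves.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{\cite{CO}} & \multicolumn{2}{c|}{This paper}\\
 & Moves & Time & Moves & Time\\ \hline\hline
Open chains, trees & $O(n)$ & $O(n^2)$ & $O(n)$ & $O(n^2)$\\ \hline
Closed chains & $O(n^6)$ & $O(n^6\log n)$ & $O(n)$ & $O(n^2)$\\ \hline
\end{tabular}
\end{center}

\subsection{Background}

\paragraph{Earlier Work.}
In the plane, chains cannot lock~\cite{CDR} but trees can~\cite{Trees}.
In 3D, both open chains and unknotted closed chains can
lock~\cite{CJ,3D}. The proof in~\cite{CO} for 4D studies diagrams of
obstructed positions on spheres. Most of its effort goes into closed
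chains, where the diagrams change with time. There it proves that the
free part of a five-dimensional configuration space is connected, and
finds a path with Canny's roadmap algorithm.

We keep the outer plan of~\cite{CO}: perturb away degeneracies,
straighten a joint, freeze it, and repeat. We also keep its use of the
\emph{line tracking} motion of Lenhart and Whitesides~\cite{LW}, who
allowed links to cross. The count of obstructed points in our
Lemma~\ref{lem:pivot} appears in~\cite{CO} too, and is reproved here.

\paragraph{Empty Planes.}
A line and a segment span at most three dimensions. So in 4D almost
every plane through a given line misses the linkage, except on that
line, and links moving in such a plane have nothing to avoid. Biedl
et al.~\cite{3D} use vertical planes in a similar way to lift a planar
polygon in 3D. The main new step is for closed chains: we carry out
line tracking in two empty planes that meet along the tracked line,
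with one elbow ahead of the moving joint and the other behind it. This
rules out all collisions at once, so there is no path to search for.

\section{Straightening Open Chains}\label{sec:open}

\subsection{Free Directions and Sidesteps}

A \emph{flat} is an affine subspace, and $\aff$ denotes affine span.
Let $F$ be a point or a line. A vector $u$ is \emph{free at $F$} if it
is parallel to none of the flats $\aff(F\cup s)$, where $s$ ranges over
the links in their current positions.

\begin{lemma}\label{lem:free}
The vectors that are not free at $F$ form a union of at most $n$ proper
subspaces of $\R^d$. If $u$ is free at $F$, then the flat $F+\R u$
meets the linkage only in points of $F$.
\end{lemma}
\begin{proof}
Each flat $\aff(F\cup s)$ has dimension at most $3<d$. If
$p+\lambda u\in s$ with $p\in F$ and $\lambda\ne0$, then $u$ is
parallel to $\aff(F\cup s)$.
\end{proof}

The next two lemmas make the usual general position argument
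effective.

\begin{lemma}\label{lem:step}
Suppose we are given a sphere $S$ of dimension at least $1$, a point
$p\in S$, a number $\varepsilon>0$, and $O(n)$ flats, none containing
$S$. In $O(n)$ time we can find a great-circle arc of $S$ that starts
at $p$, stays within $\varepsilon$ of $p$, and ends on none of the
flats.
\end{lemma}
\begin{proof}
Identify $\aff S$ with $\R^k$, with the origin at the center of $S$.
Intersect the flats with $\R^k$, discard the empty ones, and add the
line $\R p$ to the list. Each flat is proper, so it has a normal vector
$h\neq0$. For $u=(1,\tau,\dots,\tau^{k-1})$, the product $h\cdot u$ is
a nonzero polynomial in $\tau$. Its roots are at most
$1+\max_i|h_i/h_j|$, where $h_j$ is its leading coefficient. Take
$\tau$ above all these bounds, so that $u$ is parallel to none of the
flats. No flat then contains the plane spanned by $p$ and $u$, so each
meets the great circle in that plane at most twice. Follow the circle
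from $p$, stopping before the next such point and before distance
$\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:small}
Given $O(1)$ joints of a simple linkage, in $O(n)$ time we can find
$\delta>0$ such that the linkage remains simple while these joints stay
within $\delta$ of their initial positions and the others stay fixed.
\end{lemma}
\begin{proof}
Two links with a common joint overlap only if one contains the far end
of the other. So simplicity means that each link is disjoint from every
link with which it shares no joint, and from every joint but its own
two. Only $O(n)$ of these pairs involve a moving joint. Let $\delta$ be
one third of the least distance within such a pair. This suffices,
because no point of a link is displaced more than both its endpoints.
\end{proof}

A \emph{sidestep} is a rotation of one or two links that follows an arc
from Lemma~\ref{lem:step}, with $\varepsilon$ small enough for
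Lemma~\ref{lem:small} to apply. If the rotating point is a joint, we
take $\varepsilon=\delta$. If it is a unit direction vector, we divide
$\delta$ by the total length of the moving links. A sidestep is one
move, preserves simplicity, and takes $O(n)$ time to compute.

\subsection{The Algorithm}

We describe the basic step in a form that also serves for trees. An
\emph{end pair} consists of two links $cx$ and $ya$, where $y=x$ or
$y=c$, such that no other link is incident to $x$ or $a$. It is a
\emph{tail} $(c,x,a)$ if $y=x$, and a \emph{fork} $(x,c,a)$ if $y=c$.
Let $e$ and $f$ be the unit vectors along $x-c$ and $a-y$. The pair is
\emph{aligned} when $f=e$.

\algo{{\bf Algorithm 1: Aligning an End Pair}\\
1: Rotate the pair rigidly about $c$ by a sidestep, making $e$ free at $c$.\\
2: Rotate $ya$ about $y$ by a sidestep, making $f$ free at $F=c+\R e$.\\
3: Rotate $ya$ about $y$ in the plane $F+\R f$, the shorter way, until $f=e$.}

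\begin{lemma}\label{lem:align}
Algorithm~1 takes three moves and $O(n)$ time. It keeps a simple tree
simple, except that the two links of a fork overlap at the final
instant. Merging the aligned pair into one link gives a simple tree.
\end{lemma}
\begin{proof}
Let $R$ be the union of the other links. Both sidesteps exist, by
Lemmas~\ref{lem:free} and~\ref{lem:step} applied to the unit sphere.
After Step~1 the line $F$ meets $R$ at most in $c$. After Step~2 the
same is true of the plane $F+\R f$, which contains the pair, and $f$ is
not parallel to $F$. Until the end of Step~3, the link $ya$ stays in
this plane and meets $F$ only at $y$. Hence it meets $cx$ and $R$ in no
point other than $y$. At the end, the pair forms a segment of $F$ with
endpoint $c$.
\end{proof}

The last two links of an open chain form a tail, and aligning them
straightens their common joint. Freeze it and repeat. After $n-1$
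rounds the chain is straight. Each round uses $O(n)$ time and working
space, and each move has a description of constant size. This proves
Theorem~\ref{thm:open}.

\section{Straightening Trees}

Choose any root, and direct the links away from it. While at least two
links remain, take a deepest leaf $a$, with parent $y$. All children of
$y$ are leaves. If $y$ has a second child $x$, then $(x,y,a)$ is a
fork. Otherwise $y$ has a parent $c$, and $(c,y,a)$ is a tail. In
either case an end pair is found in $O(n)$ time. Align it by
Lemma~\ref{lem:align} and merge it.

Throughout, each original link lies in a current link and has the same
direction. After $n-1$ rounds only one link remains, so the tree is
straightened. This proves Theorem~\ref{thm:tree}.

\section{Convexifying Closed Chains}

Freeze all straight joints. A simple closed chain then has at least
three links, and if it has exactly three it is convex. So let $n\ge4$,
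and let $v_0,\dots,v_4$ be consecutive joints, with $v_4=v_0$ if $n=4$.
Put $\ell_i=|v_iv_{i+1}|$. We call $(v_0,v_1,v_2)$ and $(v_2,v_3,v_4)$
the \emph{arms}, and $v_1$ and $v_3$ their \emph{elbows}. The union $R$
of the other links stays fixed during a round. It is empty if $n=4$.

\algo{{\bf Algorithm 2: One Round for a Closed Chain}\\
1: Sidestep $v_1$ and then $v_2$ to remove degeneracies.\\
2: Choose a line $L$ through $v_2$, and planes $A$ and $B$ through $L$.\\
3: Pivot $v_1$ into $A$, ahead of $v_2$, and $v_3$ into $B$, behind $v_2$.\\
4: Slide $v_2$ along $L$, with the arms in their planes, until an elbow is
straight. (One kind of quadrilateral stops earlier.)}

\subsection{Pivots}

Let $a,b,c$ be consecutive joints of a simple closed chain, with $b$
not straight, so that $abc$ is a nondegenerate triangle. With $a$ and
$c$ fixed, $b$ ranges over a $(d-2)$-sphere $S(b)$. This sphere spans a
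hyperplane $H$ perpendicular to $ac$. Moving $b$ along any circle of
$S(b)$ rotates the triangle rigidly about an axis containing $a$ and
$c$. This is a single move, called a \emph{pivot}.

Call $b$ \emph{oblique} if it is not straight and neither $a$ nor $c$
lies in $H$. The second condition says that the triangle has no right
angle at $a$ or $c$, that is,
\begin{equation}\label{eq:oblique}
|ac|^2\ne\bigl|\,|ab|^2-|bc|^2\bigr|.
\end{equation}

\begin{lemma}\label{lem:pivot}
Suppose that $b$ is oblique, and that the chain is also simple with
$b'\in S(b)$ in place of $b$. Then one pivot, computable in $O(n)$
time, takes $b$ to $b'$ and keeps the chain simple.
\end{lemma}
\begin{proof}
A position $z\in S(b)$ violates simplicity only if some fixed link $s$
meets $az$ in a point other than $a$, or meets $cz$ in a point other
than $c$. Then $z$ lies in $\aff(a\cup s)$ or $\aff(c\cup s)$. These
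flats have dimension at most $2$ and are not contained in $H$. So each
meets $H$ in at most a line, and $S(b)$ in at most two points. Let $X$
be the set of all these points other than $b$ and $b'$. It has at most
$4n$ elements.

We may assume $b\neq b'$. Since $\dim H\ge3$, Lemma~\ref{lem:step}
supplies a direction in $H$ parallel neither to the line $bb'$ nor to
any of the planes $\aff\{b,b',x\}$, $x\in X$. No point of $X$ is on the
line $bb'$, so the plane through $bb'$ containing this direction misses
$X$. It cuts $S(b)$ in a circle through $b$ and $b'$, along which we
pivot.
\end{proof}

\subsection{Step 1: Removing Degeneracies}

\begin{lemma}\label{lem:prepare}
Two sidesteps suffice to make both elbows oblique, and to make the
lines $v_0v_2$ and $v_4v_2$ meet $R$ at most in $v_0$ and $v_4$,
respectively.
\end{lemma}
\begin{proof}
First sidestep $v_1$ on $S(v_1)$, off the lines joining $v_3$ to $v_0$,
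$v_2$ and $v_4$. Now $v_2$ is not straight, and neither $v_0$ nor $v_4$
is on the line $v_1v_3$.

Next sidestep $v_2$ on $S(v_2)$, off the flats $\aff(v_0\cup s)$ and
$\aff(v_4\cup s)$ for all links $s$ not incident to $v_2$. These have
dimension at most $2$, so none contains $S(v_2)$. Avoiding them gives
the claim about $R$. Taking $s=v_0v_1$ and $s=v_3v_4$ shows that it
also leaves neither elbow straight.

In this same sidestep we avoid two more flats. For $v_2$ on $S(v_2)$,
\[
|v_0v_2|^2=\ell_0^2+\ell_1^2-2\,(v_2-v_1)\cdot(v_0-v_1).
\]
So (\ref{eq:oblique}) fails for the elbow $v_1$ only when $v_2$ is on a
certain hyperplane normal to $v_0-v_1$. That hyperplane does not
contain $S(v_2)$, whose span is normal to $v_3-v_1$. The elbow $v_3$
likewise excludes a hyperplane normal to $v_4-v_3$.
\end{proof}

\subsection{Step 2: Choosing the Line and the Planes}

If $n=4$, the vectors $v_2-v_0$ and $v_2-v_4$ are equal. If $n\ge5$,
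they are not parallel, because $v_4\in R$ is off the line $v_0v_2$.
Either way, their bisector makes an acute angle with both. Starting
from the bisector, Lemmas~\ref{lem:free} and~\ref{lem:step} give in
$O(n)$ time a vector $u$ that is free at both lines $v_0v_2$ and
$v_4v_2$ and satisfies
\begin{equation}\label{eq:away}
u\cdot(v_2-v_0)>0,\qquad u\cdot(v_2-v_4)>0.
\end{equation}
Let $L$ be the line of points $v_2(t)=v_2+tu$. It contains neither
$v_0$ nor $v_4$, so $A=\aff(v_0\cup L)$ and $B=\aff(v_4\cup L)$ are
planes. By Lemmas~\ref{lem:free} and~\ref{lem:prepare},
\begin{equation}\label{eq:empty}
A\cap R\subseteq\{v_0\},\qquad B\cap R\subseteq\{v_4\}.
\end{equation}
If $n\ge5$, then $v_4\notin A$, and so $A\cap B=L$. If $n=4$, then
$A=B$.

\subsection{Steps 3 and 4: Line Tracking}

By (\ref{eq:away}), the distances $|v_0v_2(t)|$ and $|v_4v_2(t)|$
increase without bound for $t\ge0$. Let $T>0$ be the first time at
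which $|v_0v_2(t)|=\ell_0+\ell_1$ or $|v_4v_2(t)|=\ell_2+\ell_3$. For
$0\le t\le T$, place the elbows at the required distances from their
neighbors as follows:
\begin{itemize}
\item $v_1(t)$ lies in $A$, on the side of the line $v_0v_2(t)$ into
which $u$ points;
\item $v_3(t)$ lies in $B$, on the side of the line $v_4v_2(t)$ into
which $-u$ points.
\end{itemize}
Here a side is a closed half-plane. The distance between the ends of
each arm exceeds the difference of its link lengths, as it did at
$t=0$, and is at most their sum. So these positions exist, are unique,
and vary continuously, and neither arm folds onto itself. Call the
resulting chain $P(t)$. Say that the chain is \emph{balanced} if $n=4$
and $\ell_0+\ell_1=\ell_2+\ell_3$.

\begin{lemma}\label{lem:track}
$P(t)$ is simple for $0\le t<T$. So is $P(T)$, unless the chain is
balanced.
\end{lemma}
\begin{proof}
Each arm is simple, and by (\ref{eq:empty}) it meets $R$ only where it
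is attached. It remains to compare the two arms.

If $n\ge5$, they can meet only on $A\cap B=L$. By the choice of sides,
the first arm meets $L$ only in points $v_2(t')$ with $t'\ge t$, and
the second only in points with $t'\le t$. So they share only $v_2(t)$.

If $n=4$, the arms lie in one plane, on opposite sides of the line
$v_0v_2(t)$. An arm that is not straight touches this line only at its
ends. So the arms share only their ends unless both are straight, which
requires a balanced chain and $t=T$.
\end{proof}

\begin{lemma}\label{lem:reach}
Two pivots take the chain produced by Step~1 to $P(0)$, keeping it
simple.
\end{lemma}
\begin{proof}
Replace $v_1$ by $v_1(0)$. Apart from its ends, the new arm lies in $A$
and off the line $v_0v_2$. Since $u$ is free at that line, all other
links, including those of the second arm, meet $A$ only on the line.
So the new chain is simple, and Lemma~\ref{lem:pivot} provides the
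first pivot. It leaves $v_3$ oblique, since the second arm has not
moved. Replacing $v_3$ by $v_3(0)$ now gives $P(0)$, which is simple by
Lemma~\ref{lem:track}. So Lemma~\ref{lem:pivot} provides the second
pivot.
\end{proof}

If the chain is not balanced, we follow $P(t)$ up to time $T$. The
result is simple and has a straight elbow. Freezing all straight joints
reduces $n$ and ends the round.

If the chain is balanced, every $\ell_i$ is less than $\ell_0+\ell_1$.
So we can stop at a time $t<T$ when $|v_0v_2(t)|\ge\max_i\ell_i$. The
chain then bounds two coplanar triangles on opposite sides of the
diagonal $v_0v_2(t)$. This diagonal is a longest side of both, so the
four angles adjacent to it are acute, and the quadrilateral is convex.
(Some exception of this kind is unavoidable: a rhombus cannot become a
simple triangle.)

\subsection{Complexity}

In Step~4, each of four links turns in a fixed plane. To count moves,
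let $e_0(t)$ and $e_1(t)$ be the link vectors of the first arm. They
are smooth for $t<T$, with $e_0'+e_1'=u$. If $e_0'=0$, then $u=e_1'$ is
perpendicular to $e_1$. This leaves two choices for $e_1$, and for each
the condition $|v_2(t)-v_0-e_1|=\ell_0$ is a quadratic equation in $t$.
The other three links are similar. So each link stops turning at most
four times, and Step~4 splits into at most $17$ moves, found in
constant time.

A round therefore consists of four pivots and $O(1)$ further moves,
computed in $O(n)$ time and space. After at most $n-3$ rounds the chain
is a triangle or a convex quadrilateral. This proves
Theorem~\ref{thm:closed}.

\section{Higher Dimensions}

No reduction from $\R^d$ to $\R^4$ is needed. We used the dimension
only through two facts: a flat of dimension $3$ does not fill $\R^d$
(Lemma~\ref{lem:free}), and a flat of dimension $2$ does not fill a
hyperplane (Lemmas~\ref{lem:pivot} and~\ref{lem:prepare}). Both hold
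exactly when $d\ge4$. The bounds on the number of moves are independent
of $d$, which affects only the constants in the time and space bounds.

\end{document}
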